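\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathptmx,tikz}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\upp}{{\uparrow}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Order and chain polytopes]{A short proof of the Hibi--Li theorem
on order and chain polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Hibi and Li proved that the order polytope and the chain polytope of a finite
poset are unimodularly equivalent exactly when the poset has no $X$-shaped
subposet. We give a short proof that needs neither the facets nor the edges of
either polytope.
\end{abstract}
\subjclass[2020]{Primary 52B05; Secondary 06A07}
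\keywords{order polytope, chain polytope, unimodular equivalence}
\maketitle

\section*{Introduction}
Stanley \cite{Stanley} attached to a finite poset $P$ its order polytope
$\Oc(P)$ and its chain polytope $\Cc(P)$. In \cite[Theorem 2.1]{HL}, Hibi and Li
showed that the two are unimodularly equivalent if and only if $P$ does not
contain the poset $X$ of Figure~1. They prove necessity by an inductive
comparison of facet numbers, and sufficiency by following each type of facet
under an explicit map. The facet count was extended in \cite{Marked} and
\cite{FF}, and a direct double count is given in \cite{Gap}. Faces of other
dimensions are compared in \cite{FLM} and \cite{Faces}. The simplest earlier
argument for necessity that we know is contained in the proof of
\cite[Theorem 3.1]{HLSS}. It rests on a characterization of the edges of the
two polytopes, and shows that if $P$ contains $X$, then every vertex of
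$\Oc(P)$ lies on more edges than the origin does in $\Cc(P)$.

The proof given here uses no description of facets or edges, no volume and no
induction. For necessity, we observe that an equivalence would make the function
``$I$ contains $g$ or $h$'' affine on poset ideals $I$, where $g$ and $h$ are
the top elements of $X$. This is refuted by one of the relations defining the
toric ring of $\Oc(P)$ in \cite{Hibi}. The first step, which is to look at the
image of the origin and at the center of $X$, is shared with \cite{HLSS}. The
rest of this argument is, to our knowledge, new. For sufficiency we use the map
of \cite{HL}, up to a convention at the maximal elements, and only the
verification is simplified.

Sections 1 and 2 contain the entire proof, starting from the definitions.
Section~3 is a supplement, which recovers the statements of \cite{HL} on facet
numbers.

\section{The vertices of order polytopes}
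Throughout, $P$ is a poset with $d \geq 1$ elements, and $\eb_x$ $(x \in P)$ are
the unit vectors of $\RR^P$. For $W \subset P$ and $y \in \RR^P$, put
$\rho(W) = \sum_{x \in W} \eb_x$ and $y(W) = \sum_{x \in W} y_x$. Write
\[
\dn x = \{ z \in P : z \leq x \}, \qquad \upp x = \{ z \in P : z \geq x \}.
\]
A subset $I$ is a {\em poset ideal} if $\dn x \subset I$ for all $x \in I$. A
{\em chain} is a set of pairwise comparable elements, and an {\em antichain} is
a set of pairwise incomparable ones. The {\em order polytope} and the
{\em chain polytope} are
\begin{align*}
\Oc(P) &= \{ t \in [0,1]^P : t_x \geq t_z \text{ whenever } x < z \}, \\
\Cc(P) &= \{ y \in \RR_{\geq 0}^P : y(K) \leq 1 \text{ for every chain } K \}.
\end{align*}
Thus the integer points of $\Oc(P)$ are the $\rho(I)$ with $I$ a poset ideal,
and those of $\Cc(P)$ are the $\rho(A)$ with $A$ an antichain. We need two
standard facts (see \cite{Stanley}).

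\begin{Lemma}
\label{vertices}
The polytopes $\Oc(P)$ and $\Cc(P)$ have equally many integer points, and every
vertex of $\Oc(P)$ is an integer point.
\end{Lemma}

\begin{proof}
Taking maximal elements is a bijection from poset ideals to antichains. Next,
$s \mapsto s^2$ and $s \mapsto 2s - s^2$ are increasing maps of $[0,1]$ to
itself. Applied to the coordinates of $t \in \Oc(P)$, they give two points of
$\Oc(P)$ with midpoint $t$. If $t$ is a vertex, this forces $t_x^2 = t_x$ for
all $x$.
\end{proof}

\section{Unimodular equivalence}
Two polytopes in $\RR^P$ are {\em affinely equivalent} if an affine bijection
$y \mapsto Uy + w$ of $\RR^P$ carries one onto the other. They are
{\em unimodularly equivalent} if $U$ and $w$ can be chosen integral with
$\det U = \pm 1$. We say that $P$ {\em contains} $X$ if it has elements
$a, b < c < g, h$ with $a, b$ incomparable and $g, h$ incomparable.

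\begin{center}
\begin{tikzpicture}
\node (c) at (0,0) {$c$};
\node (a) at (-0.9,-1) {$a$};
\node (b) at (0.9,-1) {$b$};
\node (g) at (-0.9,1) {$g$};
\node (h) at (0.9,1) {$h$};
\draw (a) -- (c) -- (h);
\draw (b) -- (c) -- (g);
\end{tikzpicture}

{\bf \small Figure 1}
\end{center}

\begin{Theorem}[Hibi--Li]
\label{main}
The polytopes $\Oc(P)$ and $\Cc(P)$ are unimodularly equivalent if and only if
$P$ does not contain $X$. The same holds for affine equivalence.
\end{Theorem}

\begin{proof}
{\bf (``Only if'')}
Suppose that $P$ contains $X$, labeled as in Figure~1, and that an affine
bijection $F = (F_x)_{x \in P}$ carries $\Cc(P)$ onto $\Oc(P)$. The origin is a
vertex of $\Cc(P)$, so $F_c(0) \in \{0,1\}$ by Lemma \ref{vertices}. We may
assume $F_c(0) = 0$. Otherwise, reverse the order of $P$, which preserves
$\Cc(P)$ and exchanges $a,b$ with $g,h$, and replace each $F_x$ by $1 - F_x$.

On $\Cc(P)$ we have $0 \leq F_g, F_h \leq F_c \leq 1$. Evaluating at $0$ shows
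that these three functions are linear forms. Evaluating at each $\eb_x$ shows
that their coefficients obey the same inequalities. Hence the linear form
\[
L(y) = \sum_{x \in P} \max\{ F_g(\eb_x), F_h(\eb_x) \} \, y_x
\]
satisfies $F_g, F_h \leq L \leq F_g + F_h$ and $L \leq F_c$ on
$\RR^P_{\geq 0}$. The affine function $\ell = L \circ F^{-1}$ therefore
satisfies
\[
\max\{t_g, t_h\} \leq \ell(t) \leq \min\{t_g + t_h, 1\}
\qquad \text{for } t \in \Oc(P).
\]
So $\ell(\rho(I))$ is $1$ if the poset ideal $I$ contains $g$ or $h$, and is $0$
otherwise. Take $G = \dn g$ and $H = \dn h$. As $g$ and $h$ are incomparable,
$G \cap H$ contains neither of them. Applying $\ell$ to the four points in
\[
\rho(G) + \rho(H) = \rho(G \cup H) + \rho(G \cap H)
\]
gives $1 + 1 = 1 + 0$, a contradiction.

\medskip

{\bf (``If'')}
Suppose that $P$ does not contain $X$. Then, for each $x$, at least one of
$\dn x$ and $\upp x$ is a chain. Let $D$ be the poset ideal of those $x$ for
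which $\dn x$ is a chain, and define $\Psi \colon \RR^P \to \RR^P$ by
\[
\Psi_x(y) =
\begin{cases}
1 - y(\dn x) & \text{if } x \in D, \\
y(\upp x) & \text{if } x \notin D.
\end{cases}
\]
If we list $D$ from bottom to top and then $P \setminus D$ from top to bottom,
the linear part of $\Psi$ is an integral triangular matrix with diagonal entries
$\pm 1$. Thus $\Psi$ is unimodular.

Let $y \in \Cc(P)$. Each sum above runs over a chain, so
$0 \leq \Psi_x(y) \leq 1$. For $x < z$,
\[
\Psi_x(y) - \Psi_z(y) =
\begin{cases}
y(\dn z \setminus \dn x) & \text{if } x, z \in D, \\
y(\upp x \setminus \upp z) & \text{if } x, z \notin D, \\
1 - y(\dn x \cup \upp z) & \text{if } x \in D, \ z \notin D.
\end{cases}
\]
This is nonnegative, since in the last case $\dn x \cup \upp z$ is a chain.
Hence $\Psi(\Cc(P)) \subset \Oc(P)$, and $\Psi$ injects the integer points of
$\Cc(P)$ into those of $\Oc(P)$. By Lemma \ref{vertices} it reaches all of them,
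and so reaches every vertex of $\Oc(P)$. Convexity now gives
$\Psi(\Cc(P)) = \Oc(P)$.
\end{proof}

\begin{Example}
Delete $h$ from Figure~1. Then $D = \{a,b\}$ and
\[
\Psi(y_a, y_b, y_c, y_g) = (1 - y_a, \ 1 - y_b, \ y_c + y_g, \ y_g).
\]
The antichains $\emptyset$, $\{a\}$, $\{b\}$, $\{a,b\}$, $\{c\}$, $\{g\}$ go, in
this order, to the poset ideals $\{a,b\}$, $\{b\}$, $\{a\}$, $\emptyset$,
$\{a,b,c\}$, $\{a,b,c,g\}$.
\end{Example}

\section{The number of facets}
In \cite[Corollary 2.3]{HL} the conditions of Theorem \ref{main} are also shown
to be equivalent to the equality of facet numbers. We prove this as well, for
completeness. The lemma below goes back to \cite{Stanley}, and the count after it
is a bijective form of the formula in \cite[Theorem 2.1]{Gap} (see also
\cite{FF}).

Let $\hat{P}$ be $P$ with a new least element $\hat{0}$ and a new greatest
element $\hat{1}$. A {\em cover} is a pair $x < z$ in $\hat{P}$ with nothing
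strictly in between. We write it as $x \lessdot z$.

\begin{Lemma}
\label{facets}
The facets of $\Oc(P)$ are indexed by the covers. The facets of $\Cc(P)$ are
indexed by the elements of $P$ together with the maximal chains of $P$.
\end{Lemma}

\begin{proof}
With $t_{\hat{0}} = 1$ and $t_{\hat{1}} = 0$, the polytope $\Oc(P)$ is defined
by $t_x \geq t_z$ for $x \lessdot z$. The polytope $\Cc(P)$ is defined by
$y_x \geq 0$ for $x \in P$ and $y(K) \leq 1$ for maximal chains $K$. For each
inequality, it suffices to find a point of the polytope at which it alone is an
equality.

For $x \lessdot z$, take a linear extension of $\hat{P}$ that begins with the
elements strictly below $z$ other than $x$, followed by $x$ and $z$. Let $t$
decrease along it from $1$ to $0$, strictly except that $t_x = t_z$. For
$x \in P$, put $y_x = 0$. For a maximal chain $K$, put $y_x = 1/|K|$ for all
$x \in K$. In these last two cases, give the other coordinates a small positive
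value.
\end{proof}

\begin{Theorem}[Hibi--Li]
\label{count}
The polytope $\Cc(P)$ has at least as many facets as $\Oc(P)$, with equality if
and only if $P$ does not contain $X$.
\end{Theorem}

\begin{proof}
For each $x \in P$, mark one cover $x \lessdot z$. Since $d$ covers are marked,
Lemma \ref{facets} leaves us to compare the maximal chains of $\hat{P}$ with the
unmarked covers. Send each maximal chain to its highest unmarked cover, which
exists because covers starting at $\hat{0}$ are unmarked. The chains sent to a
given unmarked cover $x \lessdot z$ consist of an arbitrary maximal chain of the
interval $[\hat{0},x]$, followed by the unique marked path from $z$ to
$\hat{1}$. Hence the map is surjective. It fails to be injective exactly when
some $x \in P$ is covered by at least two elements and $\dn x$ is not a chain.

Such an $x$ is the center of a copy of $X$. Conversely, if $P$ contains $X$,
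choose a copy whose center $c$ is maximal among all centers. Then $\dn c$ is not
a chain. If only one element $c'$ covered $c$, then $c' < g, h$, and $c'$ would
be a higher center. So $c$ is covered by at least two elements.
\end{proof}

Affinely equivalent polytopes have equal $f$-vectors, and the $f$-vector records
the number of facets. Theorems \ref{main} and \ref{count} therefore give the
full list of \cite{HL}.

\begin{Corollary}
Each of the following properties of the pair $\Oc(P)$, $\Cc(P)$ holds exactly
when $P$ does not contain $X$:
\begin{enumerate}
\item[(i)] unimodular equivalence;
\item[(ii)] affine equivalence;
\item[(iii)] equality of the $f$-vectors;
\item[(iv)] equality of the numbers of facets.
\end{enumerate}
\end{Corollary}

\end{document}
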